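\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{General Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\mob}{\mu_{\mathrm{Mob}}}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Ent}{Ent}
\renewcommand{\P}{\operatorname{\mathbb P}}

\title[Squarefree integers with missing digits]{Squarefree integers with missing digits beyond the square-root barrier}
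\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for the number of squarefree integers whose base-$g$ digits lie in any set of at least $g^{2/5}$ digits. If the allowed digits are consecutive, $g^{1/3+o(1)}$ of them suffice. This lowers the exponent $1/2$ obtained by Erd\H{o}s, Mauduit and S\'ark\"ozy in 1998. More generally, we find the probability that $\sum\varepsilon_ig^i$ is squarefree when the $\varepsilon_i$ are sampled from a measure of entropy at least $\frac25\log g$. We also show that in every base, infinitely many integers with digits $0$ and $1$ have at most $2\log_2g+1.27$ prime factors.
\end{abstract}

\maketitle

\section{Introduction}

A proportion $6/\pi^2$ of all integers are squarefree. One expects the same of a sparse set of integers, once the local factors at a few primes have been corrected. The obstacle to proving this is that a sparse set might consist largely of multiples of squares of large primes.

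We study sets defined by forbidding digits. Fix a base $g\ge2$ and a set of allowed digits $\D\subseteq\{0,\dots,g-1\}$, and put
\[
\A_N=\Bigl\{\sum_{i=0}^{N-1}\varepsilon_ig^i:\ \varepsilon_0,\dots,\varepsilon_{N-1}\in\D\Bigr\}.
\]
The guiding problem is due to Erd\H{o}s, Mauduit and S\'ark\"ozy~\cite{EMS}.

\begin{conjecture}
In every base, infinitely many squarefree integers can be written using only the digits $0$ and $1$.
\end{conjecture}

Filaseta and Konyagin~\cite{FK} proved this for $g\le5$. For general digit sets, Erd\H{o}s, Mauduit and S\'ark\"ozy~\cite{EMS} counted the squarefree elements when $|\D|>g^{1/2}$, and to our knowledge this exponent has not been lowered since. Recently Bazlov~\cite{Baz} settled the analogue of the conjecture in $\mathbb F_q[t]$. Her proof removes large square factors by differentiating, which cannot be done in $\ZZ$.

Our main result passes the exponent $1/2$ in the integers. Call $\D$ \emph{aperiodic} if the differences of its elements have greatest common divisor $1$.

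\begin{theorem}\label{thm:main}
Let $g$ and an aperiodic set $\D$ be fixed. Suppose that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\D|\ge g^{2/5}$, or
\item $\D$ consists of consecutive digits and $|\D|\ge3g^{1/3}(\log g)^{2/3}$.
\end{enumerate}
Then for some $c>0$ the number of squarefree integers in $\A_N$ is
\[
|\D|^N\bigl(\kappa_{\D}+O(e^{-c\sqrt N})\bigr),
\]
where $\kappa_\D$ is the constant~\eqref{eq:kappa} for the uniform measure on $\D$.
\end{theorem}

Aperiodicity serves only to make the density independent of $N$, and in Section~\ref{sec:periodic} we remove it from part (a). For instance, \emph{a positive proportion of the integers written with any three given decimal digits are squarefree, unless these digits are $0,4,8$.}

Part (a) comes from the integer form of a question asked in~\cite{Baz}.

\begin{question}
Let $n=\sum_{i<N}\varepsilon_ig^i$, where the $\varepsilon_i$ are independent with law $\mu$ on $\{0,\dots,g-1\}$. How much randomness must $\mu$ have for $n$ to be squarefree with the predicted probability?
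\end{question}

We measure randomness by the entropy $\Ent(\mu)=-\sum_j\mu(j)\log\mu(j)$.

\begin{theorem}\label{thm:measure}
Suppose that $\mu$ has aperiodic support and $\Ent(\mu)\ge\frac25\log g$. Then for some $c>0$,
\[
\P(n\text{ is squarefree})=\kappa_\mu+O(e^{-c\sqrt N}),
\]
where
\begin{equation}\label{eq:kappa}
\kappa_\mu=\P\bigl(p^2\nmid\varepsilon_0+g\varepsilon_1\text{ for all }p\mid g\bigr)\prod_{p\nmid g}\Bigl(1-\frac1{p^2}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}
We have $\kappa_\mu>0$ as soon as one digit in the support is coprime to $g$. The theorem covers, for example, binary digits that equal $1$ with probability $0.08$.
\end{remark}

We do not prove the conjecture itself: for $\D=\{0,1\}$, Theorem~\ref{thm:main} applies only when $g\le5$. However, one part of our method works for arbitrarily sparse digit sets.

\begin{theorem}\label{thm:level}
Let $\D$ be any aperiodic set, let $0<\epsilon<1/2$, and put $Q=|\A_N|^{1/2-\epsilon}$. Then for some $c>0$,
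\[
\sum_{\substack{q\le Q\\(q,g)=1}}\max_b\Bigl|\#\{n\in\A_N:n\equiv b\ (\mathrm{mod}\ q)\}-\frac{|\A_N|}q\Bigr|\ll|\A_N|e^{-c\sqrt N}.
\]
Moreover, the proportion of $n\in\A_N$ with $p^2\nmid n$ for all $p\le Q$ is $\kappa_\D+O(e^{-c\sqrt N})$.
\end{theorem}

\begin{corollary}\label{cor:almost}
In every base $g$, infinitely many integers with digits $0$ and $1$ have at most $2\log_2g+1.27$ prime factors, counted with multiplicity. In base ten, infinitely many have at most $7$.
\end{corollary}

Earlier theorems of Bombieri--Vinogradov type for these sets are due to Dartyge and Mauduit~\cite{DM}, Konyagin~\cite{Kon} and Col~\cite{Col}. The number of prime factors obtained in~\cite{DM} grows linearly with $g$. The range of moduli in Theorem~\ref{thm:level} appears in work of Eberhard and Varj\'u~\cite[Theorem 1.2]{EV}, who proved equidistribution in total variation for most prime moduli, in the logarithmic sense. The sieve needs information about individual residue classes, which total variation does not give.

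In Section~\ref{sec:setup} we bound Fourier transforms on average, by combining positivity with the divisor bound. This deals with small primes. Section~\ref{sec:general} proves Theorem~\ref{thm:measure} using two further arguments. Write $X=g^N$. For primes $p\le X^{0.302}$ we subtract two multiples of $p^2$ that share many digits, an idea going back to~\cite{FK}. We recover $p$ from the digits at one end of the difference, much as was done for palindromes in~\cite{CLS,JK}. The new step is to do this at both ends in turn, feeding the first bound into the second. For $p>X^{0.302}$ we prove a mean value estimate over clusters of short intervals, modelled on that of Jutila~\cite{Jut} for the divisor problem. Van der Corput's method, which enters here, was also used by Johnston and Kerr~\cite{JK} to count squarefree palindromes; see also Tuxanidy~\cite{Tux}. Section~\ref{sec:sets} proves Theorem~\ref{thm:main}, and Section~\ref{sec:small} proves Theorem~\ref{thm:level} and Corollary~\ref{cor:almost}.

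\section{Setup and Fourier bounds}\label{sec:setup}

Throughout, $N$ is large, $X=g^N$, and $p$ denotes a prime. Outside Section~\ref{sec:periodic}, $\mu$ has aperiodic support. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\ZZ$, and $d\sim P$ for $P<d\le2P$. Implied constants, and the positive constants $c$ and $\eta$, may depend on $g$, $\mu$ and any other fixed parameters. The value of $c$ may change from line to line.

Put
\[
\hat\mu(x)=\sum_j\mu(j)e(jx),\qquad F_L(x)=\prod_{i=0}^{L-1}|\hat\mu(g^ix)|.
\]
We have $1-|\hat\mu(x)|^2=2\sum_{j,j'}\mu(j)\mu(j')\sin^2\pi(j-j')x$, and $1$ is an integer combination of differences of elements of the support. Hence
\begin{equation}\label{eq:gauss}
|\hat\mu(x)|\le\exp(-c\|x\|^2).
\end{equation}
By orthogonality, for all $b$ and $q$,
\begin{equation}\label{eq:orth}
\Bigl|\P(n\equiv b\ (\mathrm{mod}\ q))-\frac1q\Bigr|\le\frac1q\sum_{a=1}^{q-1}F_N(a/q).
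\end{equation}
The following estimate for small moduli is standard; compare~\cite{EMS}.

\begin{lemma}\label{lem:smallq}
Let $Z=\exp(c_1\sqrt N)$, with $c_1>0$ sufficiently small. If $q\le Z^5$, $(q,g)=1$ and $q\nmid a$, then $F_{N-2}(a/q)\ll Z^{-5}$. Consequently, for all such $q$ and all $b$,
\[
\P(n\equiv b\ (\mathrm{mod}\ q)\mid\varepsilon_0,\varepsilon_1)=1/q+O(Z^{-5}).
\]
\end{lemma}

\begin{proof}
We have $\|g^ia/q\|\ge1/q$ for all $i$, and $\|gy\|=g\|y\|$ if $\|y\|<1/(2g)$. So among any $\lceil\log_gq\rceil+1$ consecutive indices there is one with $\|g^ia/q\|\ge1/(2g)$. By~\eqref{eq:gauss}, $F_{N-2}(a/q)\ll\exp(-cN/\log q)$, which is $O(Z^{-5})$ if $c_1$ is small. Now apply~\eqref{eq:orth} to $(n-\varepsilon_0-g\varepsilon_1)/g^2$.
\end{proof}

We keep this meaning of $Z$ from now on. For larger moduli we average, after replacing $|\hat\mu|$ by a function with nonnegative Fourier coefficients.

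\begin{definition}
A \emph{positive kernel} is a function $\varphi(x)=\E e(\zeta x)$, where $\zeta$ is an integer-valued random variable with $\E|\zeta|<\infty$, such that $0\le\varphi(x)\le\exp(-c_0\|x\|^2)$ for some $c_0>0$. We put
\[
\beta(\varphi)=\frac1g\sum_{a=0}^{g-1}\varphi(a/g),\qquad\Phi_L(x)=\prod_{i=0}^{L-1}\varphi(g^ix).
\]
\end{definition}

Note that $1/g\le\beta(\varphi)<1$. A star on a sum will restrict it to reduced residues.

\begin{lemma}\label{lem:kernel}
Let $\varphi$ be a positive kernel, $\beta=\beta(\varphi)$, and $0<\epsilon<1$. There is $\eta>0$ such that whenever $1\le P\le\beta^{-(1-\epsilon)L}$,
\[
\sum_{q\sim P}\frac1q\sideset{}{^*}\sum_{a\bmod q}\Phi_L\Bigl(\frac aq\Bigr)+\sum_{d\sim P}\frac1{d^2}\sum_{a\bmod d^2}\Phi_L\Bigl(\frac a{d^2}\Bigr)\ll P^{-\eta}.
\]
\end{lemma}

\begin{proof}
We may assume that $P$, and hence $L$, is large. Fix an integer $r>2/\epsilon$, and let $\ell$ be the least integer with $\beta^{-(r-1)\ell}\ge P$. Then $r\ell\le L$. As $\varphi\le1$, we may take $L=r\ell$, so that
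\[
L\asymp\log P,\qquad g^L\ge\beta^{-L}\ge P^{1+1/r}.
\]
Write the expression to be bounded as $\int\Phi_L\,d\nu$, where $\nu$ is the corresponding weighted sum of point masses on $[0,1)$. The reduced fractions with $q\sim P$ are at least $(2P)^{-2}$ apart, and an interval of length $w$ contains at most $1+d^2w$ fractions $a/d^2$. So each interval $J$ of length $g^{-L}$ satisfies
\begin{equation}\label{eq:nu}
\nu(J)\ll P^{-1}+Pg^{-L}\ll P^{-1/r}.
\end{equation}

Suppose first that $\Phi_L(x)>e^{-\gamma L}$, where $\gamma>0$ is small. As in~\cite{CDG}, we count changes in the base-$g$ digits $x_1,x_2,\dots$ of $x$. If $x_{i+1}\ne x_{i+2}$ then $\|g^ix\|\ge g^{-2}$, so this happens for at most $g^4\gamma L/c_0$ indices $i<L$. These $x$ are therefore covered by at most
\[
g\sum_{j\le g^4\gamma L/c_0}\binom Ljg^j
\]
intervals of length $g^{-L}$. Fix $\gamma$ so small that this number is $O(P^{1/(2r)})$. By~\eqref{eq:nu}, these $x$ contribute $O(P^{-1/(2r)})$.

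For the other $x$, cut $\{0,\dots,L-1\}$ into $r$ blocks of length $\ell$. Let $U_j$ be the complement of the $j$-th block, and put $\Psi_j(x)=\prod_{i\in U_j}\varphi(g^ix)$. Since $\prod_j\Psi_j=\Phi_L^{r-1}$, the inequality of arithmetic and geometric means gives
\[
\Phi_L(x)\le e^{-\gamma L/r}\Phi_L(x)^{1-1/r}\le e^{-\gamma L/r}\cdot\frac1r\sum_{j=1}^r\Psi_j(x).
\]
The factor $e^{-\gamma L/r}$ is at most a fixed negative power of $P$. It thus suffices to show that $\int\Psi_j\,d\nu\ll_\rho P^\rho$ for every $\rho>0$.

We have $\Psi_j(x)=\E e(hx)$, where $h=\sum_{i\in U_j}\zeta_ig^i$ and the $\zeta_i$ are independent copies of $\zeta$. As $\Psi_j\ge0$, we may drop the star and use orthogonality:
\[
\int\Psi_j\,d\nu\le\sum_{q\sim P}\P(q\mid h)+\sum_{d\sim P}\P(d^2\mid h)\ll P\cdot\P(h=0)+\E\bigl[\tau(|h|)\mathbf 1_{h\ne0}\bigr].
\]
Here $\tau$ is the divisor function. The last term is $O_\rho(P^\rho)$ by the divisor bound and Jensen's inequality, because $\E|h|\ll g^L=P^{O(1)}$. Also, orthogonality shows that $\zeta$ lies in any given class modulo $g$ with probability at most $\beta$. If $h=0$, then each $\zeta_i$ is determined modulo $g$ by its predecessors. Hence $\P(h=0)\le\beta^{(r-1)\ell}\le1/P$.
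\end{proof}

\begin{corollary}\label{cor:average}
Let $0<\epsilon<1/2$, and suppose that either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q=\bigl(\sum_j\mu(j)^2\bigr)^{-(1/2-\epsilon)N}$, or
\item $Q=\beta(\varphi)^{-(1-\epsilon)N}$ for some positive kernel $\varphi\ge|\hat\mu|$.
\end{enumerate}
Then for $1\le P\le Q$,
\begin{align}
\sum_{\substack{q\sim P\\(q,g)=1}}\frac1q\sideset{}{^*}\sum_{a\bmod q}F_N(a/q)&\ll P^{-\eta},\label{eq:avq}\\
\sum_{\substack{d\sim P\\(d,g)=1}}\max_b\P(n\equiv b\ (\mathrm{mod}\ d^2))&\ll P^{-\eta}.\label{eq:avd}
\end{align}
\end{corollary}

\begin{proof}
The probability in~\eqref{eq:avd} is at most $d^{-2}\sum_{a\bmod d^2}F_N(a/d^2)$. In case (ii) we have $F_N\le\Phi_N$, and Lemma~\ref{lem:kernel} applies. In case (i) take $\varphi=|\hat\mu|^2$. This is a positive kernel, with $\zeta=\varepsilon_0-\varepsilon_1$ and $\beta(\varphi)=\sum_j\mu(j)^2$. With $L=\lfloor N/2\rfloor$,
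\[
F_N(x)\le F_L(x)F_L(g^Lx)\le\tfrac12\bigl(\Phi_L(x)+\Phi_L(g^Lx)\bigr).
\]
Multiplication by $g^L$ permutes the fractions being summed, so the lemma applies again.
\end{proof}

\section{Squarefree integers under general measures}\label{sec:general}

Let $Q$ be as in Corollary~\ref{cor:average}. Let $\NN'$ be the event that $p^2\nmid n$ for all $p\le Q$, and let $\NN''$ be the event that $p^2\mid n$ for some $p>Q$. Then
\begin{equation}\label{eq:sandwich}
\P(\NN')-\P(\NN'')\le\P(n\text{ is squarefree})\le\P(\NN').
\end{equation}
The main term comes from $\NN'$. The entropy hypothesis is needed only for $\NN''$.

\subsection{Small primes}

\begin{lemma}\label{lem:main-term}
We have $\P(\NN')=\kappa_\mu+O(e^{-c\sqrt N})$.
\end{lemma}

\begin{proof}
Let $G$ be the event that $p^2\nmid n$ for all $p\mid g$; it depends only on $\varepsilon_0$ and $\varepsilon_1$. Let $s(n)$ be the product of the primes $p\le Q$ with $p\nmid g$ and $p^2\mid n$. Writing $\mob$ for the M\"obius function, put
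\[
\Sigma(n)=\mathbf 1_G\sum_{\substack{d\le Z,\ (d,g)=1\\d^2\mid n}}\mob(d).
\]
If $s(n)\le Z$, then $\Sigma(n)$ is the indicator of $\NN'$. Lemma~\ref{lem:smallq} gives
\[
\E\Sigma(n)=\kappa_\mu+O(1/Z),\qquad\E\Sigma(n)^2\ll\sum_{d,d'\le Z}\bigl([d,d']^{-2}+Z^{-5}\bigr)\ll1.
\]
By Cauchy--Schwarz, $\P(\NN')=\kappa_\mu+O\bigl(1/Z+\P(s(n)>Z)^{1/2}\bigr)$.

If $s(n)>Z$, then $s(n)$ has either a prime factor in $(Z,Q]$ or a divisor in $(Z,Z^2]$. The first event has probability $O(Z^{-\eta})$, by summing~\eqref{eq:avd} over dyadic ranges. The second has probability $O(1/Z)$ by Lemma~\ref{lem:smallq}.
\end{proof}

\subsection{Medium primes}

The bounds for $\NN''$ use only the following property.

\begin{definition}
Let $C\ge1$. A set $S$ of integers in $[0,X)$ is \emph{$(\delta,C)$-sparse} if, for every interval $I\subseteq\{0,\dots,N-1\}$, its elements display at most $Cg^{\delta|I|}$ different strings of digits in the positions $I$. We put
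\[
\mathcal E(S,P)=\{(n,d):n\in S,\ n\ne0,\ d\sim P,\ (d,g)=1,\ d^2\mid n\}.
\]
\end{definition}

\begin{lemma}\label{lem:medium}
Let $S$ be $(\delta,C)$-sparse, with $2/5\le\delta\le1$. For $1\le P\le X^{0.302}$,
\[
|\mathcal E(S,P)|\ll_gC^2X^\delta P^{-1/250}.
\]
\end{lemma}

\begin{proof}
Since $|S|\le CX^\delta$, we may assume that $P$ is large. Let $\ell$ be the least integer with $g^\ell>2P$, and let $j,u,v$ be the greatest integers with
\[
g^j\le P^2,\qquad g^u\le P^{2.3},\qquad g^v\le P^{2.51}.
\]
As $X\ge P^{3.31}$, we have $j+\ell\le u+\ell\le N$ and $v\le N$.

Suppose that $(n,d)$ and $(n',d)$ are distinct elements of $\mathcal E(S,P)$. Call them \emph{top partners} if $n$ and $n'$ differ only in the highest $u$ of the $N$ digit positions, and \emph{bottom partners} if they differ only in the lowest $v$. We split $\mathcal E(S,P)$ into three classes.

\smallskip
\emph{Class 1: pairs with a top partner.} Choose such a partner $(n',d)$. Since $(d,g)=1$,
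\[
n-n'=g^{N-u}md^2,\qquad0<|m|\le P^{0.3}.
\]
Specify the digits of $n$ in positions $\ge j$, and the highest $\ell$ digits of $n'$. There are $O\bigl(C^2(X/P^2)^\delta P^\delta\bigr)$ choices.

The highest $\ell$ digits of both numbers are now known, so $md^2$ lies in a known interval of length $2g^{u-\ell}\le P^{1.3}$. For each $m$ this leaves $O(1+P^{0.3}/|m|)$ values of $d\sim P$, hence $O(P^{0.3}\log P)$ values in all. Once $d$ is known, so is $n$, because it is a multiple of $d^2$ in a known interval of length $g^j<d^2$. So Class 1 has size
\[
\ll C^2X^\delta P^{0.3-\delta}\log P\le C^2X^\delta P^{-0.1}\log P.
\]

\smallskip
\emph{Class 2: pairs with a bottom partner but no top partner.} Choose a bottom partner $(n',d)$, so that
\[
n-n'=md^2,\qquad0<|m|\le P^{0.51}.
\]
Specify the lowest $N-u$ digits of $n$, and the lowest $\ell$ digits of $n'$. There are $O\bigl(C^2(X/P^{2.3})^\delta P^\delta\bigr)$ choices.

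Since $N-u\ge\ell$, we now know $md^2$ modulo $g^\ell$. In particular we know $t=(m,g^\ell)$, which leaves at most $2P^{0.51}/t$ values of $m$. Each of them determines $d^2$ modulo $g^\ell/t$. A unit has $O_g(1)$ square roots modulo any divisor of $g^\ell$, and $d<g^\ell$, so each $m$ gives $O(t)$ values of $d$. This makes $O(P^{0.51})$ values of $d$ in all. Once $d$ is known, so is $n$, because two candidates would be top partners. So Class 2 has size
\[
\ll C^2X^\delta P^{0.51-1.3\delta}\le C^2X^\delta P^{-0.01}.
\]

\smallskip
\emph{Class 3: the remaining pairs.} These have no bottom partner, so each is determined by $d$ and the digits of $n$ in positions $\ge v$. So Class 3 has size
\[
\ll P\cdot C(X/P^{2.51})^\delta\le CX^\delta P^{-0.004}.\qedhere
\]
\end{proof}

\subsection{Large primes}

We need three standard results on exponential sums.

\begin{enumerate}[label=(\Alph*)]
\item \emph{Van der Corput's transformation} \cite[Lemma 3.6]{GK}. Let $f$ have four continuous derivatives on an interval $J\subseteq[M,2M]$. Suppose that $-f''\asymp TM^{-2}$, $f'''\ll TM^{-3}$ and $f^{(4)}\ll TM^{-4}$. Define $d_l$ by $f'(d_l)=l$. Then
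\[
\sum_{d\in J}e(f(d))=\sum_{l\in f'(J)}\frac{e(f(d_l)-ld_l-\frac18)}{|f''(d_l)|^{1/2}}+O\Bigl(\log\Bigl(2+\frac TM\Bigr)+\frac M{T^{1/2}}\Bigr).
\]
\item \emph{The double large sieve} \cite[Lemma 2.4]{BI}. For real numbers with $|u_i|\le U$ and $|\omega_j|\le\Omega$, and complex $a_i,b_j$,
\[
\Bigl|\sum_{i,j}a_ib_je(u_i\omega_j)\Bigr|^2\ll(1+U\Omega)\sum_{|u_i-u_{i'}|\le1/\Omega}|a_ia_{i'}|\sum_{|\omega_j-\omega_{j'}|\le1/U}|b_jb_{j'}|.
\]
\item \emph{Spacing of monomials} \cite[Lemma 1]{FI}. Let $K,L\ge1$ and $\Delta>0$. The number of integers $k,k'\in[K,2K)$ and $l,l'\in[L,2L)$ satisfying $|(k/k')^{1/3}-(l'/l)^{2/3}|<\Delta$ is $O(KL\log(2KL)+\Delta K^2L^2)$.
\end{enumerate}

\begin{lemma}\label{lem:cluster}
Let $Y\ge2$, $H=Y^{1/2}$ and $2Y^{1/4}\le P\le(2Y)^{1/2}$. Put
\[
R(x)=\#\{(m,d):d\sim P,\ x\le md^2<x+H\}.
\]
Let $\X\subset[Y,2Y]$ be a set of points at mutual distance at least $H$, contained in an interval of length $PH$. Then
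\[
\sum_{x\in\X}R(x)\ll|\X|\Bigl(\frac HP+Y^{1/6}\Bigr)+|\X|^{1/2}Y^{1/4}(\log Y)^2.
\]
\end{lemma}

\begin{proof}
Every pair counted by $R(x)$ has $m\asymp Y/P^2$, and each such $m$ gives $O(1+H/(mP))=O(1)$ values of $d$. So $R(x)\ll Y/P^2$, which suffices if $P\ge Y^{5/12}$. Assume from now on that $P<Y^{5/12}$.

Let $K=\lfloor P^2/(2H)\rfloor\ge2$. In a pair counted by $R(x)$, the value of $d$ determines $m$, and $\|x/d^2\|\le1/(2K)$. We majorise this condition by the Fej\'er kernel, and enlarge the range of $d$ to
\[
J_x=\bigl[P(x/(2Y))^{1/3},\ 2P(x/Y)^{1/3}\bigr]\supseteq[P,2P].
\]
This gives
\begin{equation}\label{eq:fejer}
R(x)\ll\frac HP+\frac1K\Bigl|\sum_{1\le k<K}\Bigl(1-\frac kK\Bigr)\sum_{d\in J_x}e(-kx/d^2)\Bigr|.
\end{equation}

Cut $J_x$ into two pieces and apply (A) to $f(d)=-kx/d^2$, with $M\asymp P$ and $T=kY/P^2$. We chose $J_x$ so that the dual range
\[
f'(J_x)=\bigl[kY/(4P^3),\ 4kY/P^3\bigr]
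\]
does not depend on $x$. We have $d_l=(2kx/l)^{1/3}$, and therefore
\[
f(d_l)-ld_l=-u_x\omega_{k,l},\qquad|f''(d_l)|^{-1/2}=(x/Y)^{1/6}b_{k,l},
\]
where
\[
u_x=x^{1/3}Y^{1/6},\qquad\omega_{k,l}=\frac{3(2kl^2)^{1/3}}{2Y^{1/6}},\qquad b_{k,l}=\frac{(2kY/l)^{1/6}}{(3l)^{1/2}}\asymp\Bigl(\frac Pl\Bigr)^{1/2}.
\]
The error terms in (A) contribute to~\eqref{eq:fejer} an amount
\[
\ll\log Y+\frac1K\sum_{k<K}\frac{P^2}{(kY)^{1/2}}\ll\log Y+PY^{-1/4}\ll Y^{1/6}.
\]

Split the pairs $(k,l)$ that occur into $O(\log Y)$ dyadic blocks $K_1\le k<2K_1$, $L_1\le l<2L_1$. Here $1\le K_1<K$ and $1\le L_1\asymp K_1Y/P^3$. For one block put
\[
W=\sum_{x\in\X}\Bigl|\sum_{k,l}\Bigl(1-\frac kK\Bigr)b_{k,l}\,e(-u_x\omega_{k,l})\Bigr|.
\]
The points $u_x$ are $\gg1$ apart and lie in an interval of length $O(P)$. We may translate this interval to the origin by changing the phases of the coefficients. The frequencies satisfy $\omega_{k,l}\asymp K_1/K\le1$. By (C), with $\Delta\asymp K/(K_1P)$, the number of quadruples with $|\omega_{k,l}-\omega_{k',l'}|\ll1/P$ is
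\[
\ll K_1L_1\log Y+KK_1L_1^2/P.
\]
Apply (B) with $U\asymp P$, $\Omega\asymp1$, and coefficients $|a_x|=1$ that remove the absolute values. As $P^2\asymp KH$ and $PL_1\ll H$, we obtain
\[
W^2\ll P\,|\X|\,\frac P{L_1}\Bigl(K_1L_1\log Y+\frac{KK_1L_1^2}P\Bigr)\ll|\X|K^2H\log Y.
\]
Thus $W/K\ll|\X|^{1/2}Y^{1/4}(\log Y)^{1/2}$. Summing over the blocks completes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
Let $S$ be $(\delta,C)$-sparse, with $2/5\le\delta\le1$. For $P\ge X^{0.302}$,
\[
|\mathcal E(S,P)|\ll_gCX^{\delta-1/500}.
\]
\end{lemma}

\begin{proof}
Split $S$ into the sets $S_Y=S\cap[Y,2Y)$, for $Y=X/2,X/4,\dots$. Only those with $2Y\ge P^2$ contribute, and Lemma~\ref{lem:cluster} applies to each of these. For $1\le V\le2Y$, the set $S_Y$ is covered by $O(C(Y/V)^\delta)$ intervals of length $V$. This follows from sparseness, applied to the positions $\lfloor\log_gV\rfloor\le i<\lceil\log_g2Y\rceil$.

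Let $H=Y^{1/2}$, and let $\X$ be the set of $x\in Y+H\ZZ$ for which $[x,x+H)$ meets $S_Y$. Taking $V=H$ shows that $|\X|\ll CH^\delta$. Taking $V=PH$ shows that $\X$ splits into $O(C(H/P)^\delta)$ parts, each contained in an interval of length $PH$. Apply Lemma~\ref{lem:cluster} to each part, and sum using Cauchy--Schwarz. The contribution of $S_Y$ is
\[
\ll C\Bigl(Y^{\delta/2+1/2}P^{-1}+Y^{\delta/2+1/6}+Y^{\delta/2+1/4}P^{-\delta/2}(\log Y)^2\Bigr).
\]
Summing over $Y$ and using $\delta\ge2/5$, we get
\[
\frac{|\mathcal E(S,P)|}{CX^\delta}\ll\frac{X^{0.3}}P+X^{-1/30}+\frac{X^{0.05}(\log X)^2}{P^{0.2}}\ll X^{-0.002}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:measure}}\label{sec:proof}

Take $Q$ from case (i) of Corollary~\ref{cor:average}, with $\epsilon=1/4$. Then $Q=X^\lambda$ for a fixed $\lambda>0$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:main-term}, it suffices to show that $\P(\NN'')\ll e^{-cN}$.

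Put $\delta=\Ent(\mu)/\log g\in[2/5,1]$ and $\sigma=\min(\lambda/250,1/500)$. Let $S$ be the set of possible values of $n$ whose digits satisfy
\[
X^{-\sigma/4}g^{-\delta|I|}\le\prod_{i\in I}\mu(\varepsilon_i)\le X^{\sigma/4}g^{-\delta|I|}
\]
for every interval $I\subseteq\{0,\dots,N-1\}$. The variables $\log\mu(\varepsilon_i)$ are bounded and independent, with mean $-\delta\log g$. Hoeffding's inequality and a union bound over $I$ give $\P(n\notin S)\ll e^{-cN}$.

By the lower bound in its definition, $S$ is $(\delta,X^{\sigma/4})$-sparse. By the upper bound, each element of $S$ has probability at most $X^{-\delta+\sigma/4}$. Lemmas~\ref{lem:medium} and~\ref{lem:large} show that $|\mathcal E(S,P)|\ll X^{\delta-\sigma/2}$ for all $P\ge Q$. Summing over the $O(N)$ dyadic ranges between $Q$ and $X^{1/2}$ gives
\[
\P(\NN'')\ll\P(n\notin S)+\P(n=0)+NX^{-\sigma/4}\ll e^{-cN}.
\]
This proves the theorem.\qed

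\section{Squarefree integers with restricted digits}\label{sec:sets}

From now on $\mu$ is uniform on $\D$. Since $\Ent(\mu)=\log|\D|$, part (a) of Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:measure}.

\subsection{Consecutive digits}

Let $\D$ consist of $k\ge3$ consecutive digits. In this case $|\hat\mu|$ lies below a very efficient positive kernel, which nearly doubles the range of $\log Q$.

\begin{lemma}\label{lem:dirichlet}
The function $\varphi(x)=(1+\frac14k^2\sin^2\pi x)^{-1/2}$ is a positive kernel, and
\[
|\hat\mu|\le\varphi,\qquad\beta(\varphi)\le\frac{1+2\log(k+1)}k.
\]
\end{lemma}

\begin{proof}
Write $s_j=\sin\pi jx$. Then $|\hat\mu(x)|=|s_k/(ks_1)|$, and
\[
1-|\hat\mu(x)|^2=\frac4{k^2}\sum_{j=1}^{k-1}(k-j)s_j^2.
\]
Since $|s_k|\le|s_j|+|s_{k-j}|$, Cauchy--Schwarz gives $(k-j)s_j^2+js_{k-j}^2\ge j(k-j)s_k^2/k$. Summing over $j$, we find
\[
1-|\hat\mu(x)|^2\ge\frac{k^2-1}{3k^2}s_k^2\ge\frac{s_k^2}4=\frac{k^2s_1^2}4|\hat\mu(x)|^2.
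\]
This says that $|\hat\mu|\le\varphi$.

By the binomial theorem, $\varphi$ is a uniformly convergent power series in $\cos^2\pi x$ with positive coefficients. So its Fourier coefficients are nonnegative. They sum to $\varphi(0)=1$, and they decay rapidly because $\varphi$ is smooth. Clearly $0\le\varphi(x)\le\exp(-c_0\|x\|^2)$ for some $c_0>0$. Finally, $\varphi$ decreases with $\|x\|$, and $|\sin\pi x|\ge2\|x\|$. Hence
\[
\beta(\varphi)\le\frac1g+2\int_0^{1/2}\frac{dx}{\sqrt{1+k^2x^2}}\le\frac1k+\frac2k\log(k+1).\qedhere
\]
\end{proof}

For the large primes we use the fact that $\A_N$ has few differences.

\begin{lemma}\label{lem:cofactor}
The number of $n\in\A_N$ of the form $md^2$, with $d\ge1$ and $1\le m\le(k/3)^N$, is $O(k^Ne^{-cN})$.
\end{lemma}

\begin{proof}
Let $t$ be the greatest integer with $k^t\le2^N$. Choose one representation $md^2$ for each such $n$, and group these $n$ according to $m$ and their highest $t$ digits. At most $(k/3)^N2^N$ of them are alone in their group.

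Any other $n=md^2$ shares its group with some $n'=md'^2$, and
\[
0\ne n-n'=m(d-d')(d+d').
\]
The left side takes at most $(2k)^{N-t}\ll k^N2^{-t}$ values. By the divisor bound, each value arises from $O_\rho(X^\rho)$ triples $(m,d,d')$, for any $\rho>0$. Since $t\gg N$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
The inequalities $3g^{1/3}(\log g)^{2/3}\le k\le g$ force $g\ge5$, so $1+2\log(k+1)<3\log g$. The kernel of Lemma~\ref{lem:dirichlet} therefore satisfies
\[
g\beta(\varphi)^2<9g(\log g)^2/k^2\le k/3.
\]
Choose $\epsilon>0$ so small that $Q=\beta(\varphi)^{-(1-\epsilon)N}$ satisfies $X/Q^2\le(k/3)^N$. Every nonzero $n$ for which $\NN''$ holds is then counted in Lemma~\ref{lem:cofactor}, so $\P(\NN'')\ll e^{-cN}$. Now apply~\eqref{eq:sandwich} and Lemma~\ref{lem:main-term}.
\end{proof}

\begin{remark}
The exponent $1/3$ is a natural limit for this approach. Consider $n=md^2$ with $m$ and $d$ of size $X^{1/3}$. If $|\D|<g^{1/3}$, each variable has more possible values than $\A_N$ has elements. So no two elements need share either $m$ or $d$.
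\end{remark}

\subsection{Digit sets that are not aperiodic}\label{sec:periodic}

Let $|\D|\ge g^{2/5}$, and let $\Delta$ be the greatest common divisor of the differences of $\D$. Let $G'$ be the event that $p^2\nmid n$ for all $p\mid g\Delta$. We claim that
\begin{equation}\label{eq:periodic}
\P(n\text{ is squarefree})=\P(G')\prod_{p\nmid g\Delta}\Bigl(1-\frac1{p^2}\Bigr)+O(e^{-c\sqrt N}).
\end{equation}

Indeed, put $a=\min\D$ and write $n=a(g^N-1)/(g-1)+\Delta\tilde n$. The digits of $\tilde n$ are uniform on the aperiodic set $(\D-a)/\Delta$. For $(d,g\Delta)=1$, the condition $d^2\mid n$ puts $\tilde n$ in one class modulo $d^2$. The event $G'$ depends only on $\varepsilon_0,\varepsilon_1$ and on $\tilde n$ modulo $w=\prod_{p\mid\Delta,\,p\nmid g}p^2$. So the proof of Lemma~\ref{lem:main-term} goes through with $G'$ in place of $G$ and $d$ coprime to $g\Delta$. One applies Lemma~\ref{lem:smallq} and~\eqref{eq:avd} to $\tilde n$, using the moduli $wd^2$ for the main term. The bound for $\P(\NN'')$ in Section~\ref{sec:proof} holds for any fixed $\lambda>0$ and does not use aperiodicity. This proves~\eqref{eq:periodic}.

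Now let $g=10$ and $|\D|=3$. Unless $\D=\{0,4,8\}$, there is $j\in\D$ such that $11j$ is divisible by neither $4$ nor $25$. Since $\Delta\le4$, the only other prime that can occur in $G'$ is $3$, and then $\Delta=3$. In that case, given $\varepsilon_0=\varepsilon_1=j$, we have $9\mid n$ with probability at most $1/3+o(1)$. Thus $\P(G')\gg1$, which gives the decimal example in the introduction.

\section{What remains true for arbitrarily few digits?}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
As $\sum_j\mu(j)^2=1/|\D|$, the given $Q$ is that of case (i) in Corollary~\ref{cor:average}. So the second assertion is Lemma~\ref{lem:main-term}.

For the first, use~\eqref{eq:orth} and reduce each fraction to lowest terms. After division by $|\A_N|$, the sum in the theorem is at most
\[
\sum_{\substack{q\le Q\\(q,g)=1}}\frac1q\sum_{\substack{r\mid q\\r>1}}\ \sideset{}{^*}\sum_{a\bmod r}F_N(a/r)\ll N\sum_{\substack{1<r\le Q\\(r,g)=1}}\frac1r\sideset{}{^*}\sum_{a\bmod r}F_N(a/r).
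\]
The terms with $r\le Z$ contribute $O(NZ^{-4})$ by Lemma~\ref{lem:smallq}. The others contribute $O(NZ^{-\eta})$ by~\eqref{eq:avq}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
We use the logarithmic weights of Richert~\cite{Ric}. Take $\D=\{0,1\}$ and $\mathcal B=\{1+gn:n\in\A_N\}$. The elements of $\mathcal B$ have digits $0$ and $1$ and are coprime to $g$. For small $\epsilon>0$ put
\[
Q=2^{(1/2-\epsilon)N},\qquad z=Q^{1/4},\qquad y=Q^{1-\epsilon}.
\]
Let $\mathcal B^*$ be the set of $b\in\mathcal B$ with no prime factor below $z$. With $\gamma_0$ denoting Euler's constant, put
\[
V=\frac{e^{\gamma_0}}2\,2^N\prod_{p<z,\ p\nmid g}\Bigl(1-\frac1p\Bigr)\asymp\frac{2^N}N,\qquad w(b)=\sum_{\substack{p\mid b\\z\le p<y}}\Bigl(1-\frac{\log p}{\log Q}\Bigr).
\]

By Theorem~\ref{thm:level} we may apply the linear sieve~\cite[Chapter 12]{Opera} to $\mathcal B$ with level $Q$. We also apply it with level $Q/p$ to the multiples of each $p\in[z,y)$, and the same theorem bounds the sum of the remainders over $p$. The lower and upper sieve functions satisfy $f(4)=\frac12e^{\gamma_0}\log3$ and $F(s)=2e^{\gamma_0}/s$ for $0<s\le3$. Taking $s=4(1-\log p/\log Q)$ in the upper bounds, we get
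\[
|\mathcal B^*|\ge(\log3+o(1))V,\qquad\sum_{b\in\mathcal B^*}w(b)\le V\Bigl(\sum_{z\le p<y}\frac1p+o(1)\Bigr)\le(\log4+o(1))V.
\]
Since $\log4/\log3<1.265$, there are $\gg2^N/N$ elements $b\in\mathcal B^*$ with $w(b)\le1.265$. By~\eqref{eq:avd}, only $O(2^Nz^{-\eta})$ of them are divisible by $p^2$ for some $z\le p<y$. Discard these.

For a remaining $b$, sum $1-\log p/\log Q$ over all its prime factors, with multiplicity. The primes below $y$ contribute $w(b)$. Each of the others contributes at most $\epsilon$, and there are at most $2\log b/\log Q$ of them. So the number of prime factors of $b$ is at most
\[
1.265+(1+2\epsilon)\frac{\log b}{\log Q}.
\]
As $b<g^{N+1}$, this is less than $2\log_2g+1.27$ when $\epsilon$ is small and $N$ is large. For $g=10$ this bound is less than $8$.
\end{proof}

\end{document}
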